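\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PP}{\mathrm{P}^1}
\newcommand{\SE}{\mathscr{E}}
\newcommand{\SR}{\mathscr{R}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\LA}{\mathrm{LA}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\TS}{\widetilde{\Sigma}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

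\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Locally analytic vectors of families of unitary principal series of $\GL_2(\Qp)$ in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conjecture of Emerton, proved by Liu--Xie--Zhang and by Colmez, describes the locally analytic vectors of the unitary representation $\Pi(V)$ of $\GL_2(\Qp)$ attached to a trianguline representation $V$ over a finite extension of $\Qp$. For every prime $p$, we extend this description to trianguline families of positive slope over any pseudoaffinoid $\Zp$-algebra. The base may be non-reduced, of mixed characteristic or of characteristic $p$, and no regularity or genericity condition is imposed. Over a local field of characteristic $p$, we also find all closed subrepresentations of $\Pi(V)_\an$ for every irreducible $V$.
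\end{abstract}

\tableofcontents

\section{Introduction}

The $p$-adic Langlands programme seeks to relate $p$-adic Galois representations to Banach space representations of $p$-adic reductive groups. For $G=\GL_2(\Qp)$ such a relation is known \cite{C2,CDP}: an absolutely irreducible $2$-dimensional representation $V$ of $G_{\Qp}$ over a finite extension $L$ of $\Qp$ corresponds to a unitary representation $\Pi(V)$ of $G$. Trianguline representations give the \emph{unitary principal series}, whose locally analytic vectors connect the correspondence with eigenvarieties.

Let $\epsilon(x)=x|x|$. For characters $\delta_1,\delta_2$ of $\Qp^\times$, put
\[
\TS(\delta_1,\delta_2)=\big(\mathrm{Ind}_{B}^{G}\,\delta_2\otimes\delta_1\epsilon^{-1}\big)_\an,\qquad \delta_s=\delta_1\delta_2^{-1}\epsilon^{-1}.
\]
The following statement was conjectured by Emerton \cite{Em}. Liu, Xie and Zhang \cite{LXZ} proved it for $p>2$ and non-exceptional $V$, and Colmez \cite{C3} proved it in general; see also \cite{Do}.

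\begin{thm}[\cite{LXZ,C3}]\label{thm:known}
Let $V$ be an irreducible $L$-representation such that $D_\rig(V)$ is an extension of $\SR(\delta_2)$ by $\SR(\delta_1)$. Then there is an exact sequence
\[
0\longrightarrow\Sigma(s)\longrightarrow\Pi(V)_\an\longrightarrow\TS(\delta_2,\delta_1)\longrightarrow0 .
\]
Here $\Sigma(s)=\TS(\delta_1,\delta_2)$, unless $\delta_s=x^k$ for an integer $k\geq 1$. In that case $\Sigma(s)$ is a twist of the representation attached by Breuil \cite{Br} to the $\mathscr L$-invariant of $V$.
\end{thm}

Trianguline representations come in families, and these families extend to characteristic $p$: eigenvarieties have partial compactifications of mixed characteristic \cite{AIP,JN}, and the Galois representations at the boundary of the eigencurve are trianguline \cite{Be2}. Over such bases, locally analytic vectors are defined by exponential decay of Mahler coefficients \cite{JN,Gu,BR,Po,Ha}. We extend Theorem \ref{thm:known} to this setting.

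By a \emph{coefficient ring} we mean a complete noetherian Tate $\Zp$-algebra $A$ whose residue fields at maximal ideals are local fields. All pseudoaffinoid algebras are of this kind, for example $\Qp$-affinoid algebras, $\mathbb F_q((u))$ and $\Zp[[u]]\langle p/u\rangle[1/u]$. To any continuous representation $V$ of $G_{\Qp}$ on $A^2$ we attach in \S\ref{ss:la} a unitary representation $\Pi(V)$ of $G$ on a Banach $A$-module. It is Colmez's representation when $A=L$ and $V$ is absolutely irreducible. A \emph{triangulation of positive slope} of $V$ is an exact sequence of $(\varphi,\Gamma)$-modules
\begin{equation}\label{eq:tri}
0\longrightarrow\SR_A(\delta_1)\longrightarrow D_\rig(V)\longrightarrow\SR_A(\delta_2)\longrightarrow0,
\end{equation}
where $\delta_1,\delta_2:\Qp^\times\to A^\times$ are continuous, $\delta_1\delta_2=\det V$, and $\delta_1(p)$ is topologically nilpotent. Over a field, every triangulation of an irreducible $V$ has positive slope.

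For $k\geq1$, let $I_k\subset A$ be the ideal generated by the elements $\delta_s(x)-x^k$, $x\in\Zp-\{0\}$, and let $A[I_k]$ be its annihilator. The ring $A/I_k$ is a $\Qp$-algebra, and it is zero for almost all $k$. For an $A/I_k$-module $N$, put $W_k(N)=\mathrm{Sym}^k\Qp^2\otimes_{\Qp} N\otimes(\delta_2\circ\det)$. Our main result is the following.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:A}
Let $p$ be any prime, let $A$ be any coefficient ring, and let \eqref{eq:tri} be a triangulation of positive slope. There are exact sequences of $A[G]$-modules
\begin{gather}
0\longrightarrow\Sigma\longrightarrow\Pi(V)_\an\longrightarrow\TS(\delta_2,\delta_1)\longrightarrow0,\label{eq:A1}\\
0\longrightarrow\bigoplus_{k\geq1}W_k(A[I_k])\longrightarrow\TS(\delta_1,\delta_2)\longrightarrow\Sigma\longrightarrow\bigoplus_{k\geq1}W_k(A/I_k)\longrightarrow0.\label{eq:A2}
\end{gather}
The formation of $\Pi(V)$ and of \eqref{eq:A1} commutes with change of the coefficient ring.
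\end{thm}

Thus $\Sigma=\TS(\delta_1,\delta_2)$ if the family avoids the special loci $\delta_s=x^k$, as it always does when $p$ is nilpotent in $A$. If the special locus is cut out by a non-zero-divisor, we describe $\Sigma$ as an explicit space of functions (Corollary \ref{cor:divisor}), and Breuil's logarithm appears as the derivative of $\delta_s$ across the divisor. For other families we do not compute the class of the extension \eqref{eq:A2}. In particular, for $A=L$ we recover Theorem \ref{thm:known} except for the identification of that class with the $\mathscr L$-invariant, which we do not reprove.

Over a field of characteristic $p$ the answer is complete, also for non-trianguline $V$.

\begin{thm}[Theorem \ref{thm:charp}]\label{thm:B}
Let $V$ be an irreducible $2$-dimensional representation of $G_{\Qp}$ over a local field of characteristic $p$. If $V$ is not trianguline, then $\Pi(V)_\an$ is topologically irreducible. If $V$ is trianguline, then $\Pi(V)_\an$ is a non-split extension of $\TS(\delta_2,\delta_1)$ by $\TS(\delta_1,\delta_2)$, and both of these are topologically irreducible.
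\end{thm}

The closest earlier work on families is that of Gaisin and Rodrigues Jacinto \cite{GR}. Following \cite{C4}, they build a locally analytic representation out of principal series, assuming that $p>2$, that $A$ is a $\Qp$-affinoid algebra, and that $\delta_1\delta_2^{-1}$ is nowhere of the form $\epsilon x^i$ or $x^{-i}$. Theorem \ref{thm:A} instead computes the analytic vectors of a Banach family, and needs none of these assumptions. First order deformations in characteristic $0$ are studied in \cite{BD}. The counterpart of Theorem \ref{thm:B} in characteristic $0$ is due to Colmez \cite{C5}.

The proof has two parts. The first shows, for arbitrary $V$ over $A$, that $\Pi(V)_\an$ is a quotient of $D_\rig(V)\boxtimes\PP$. Over $L$ this is Colmez's theorem \cite[Chapter V]{C2}. We borrow from him the use of the $\Gamma$-action to control the Weyl element, and from Colmez--Dospinescu \cite{CD} the use of Mahler coefficients. To obtain estimates valid over $A$, we work over a compact noncommutative ring $S$ which acts on $V$ and is detected by irreducible representations in characteristic $0$.

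The second part filters $D_\rig(V)\boxtimes\PP$ by means of the triangulation and uses duality, as in \cite{LXZ,C3}. In \cite{LXZ} the $G$-stability of the filtration comes from a model of $\Pi(V)$ in functions of class $\mathscr C^u$, and in \cite{Do} it comes from the Lie algebra. Neither tool is at our disposal. We use instead that $(x,y)\mapsto\{gx,y\}$ is alternating when $g$ has trace zero, which is a form of the antisymmetry of Colmez's Iwasawa pairing. A Fredholm argument then shows that the error terms in \eqref{eq:A2} are finitely generated over $A$, and this suffices to compute them.

In \S2 we construct $S$ and prove overconvergence over it. Section 3 contains the first part of the proof. In \S4 we find the finite subrepresentations of principal series. The two theorems are proved in \S5.

\section*{Notation and conventions}

Characters of $G_{\Qp}$ are viewed as characters of $\Qp^\times$, so that $\epsilon$ is the cyclotomic character. Let $B,\overline B\subset G$ be the upper and lower triangular subgroups, let $K_l=1+p^l\mathrm M_2(\Zp)$, and put
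\[
n(x)=\mat1x01,\quad \bar n(x)=\mat10x1,\quad \sigma_a=\mat a001,\quad \alpha=\mat p001,\quad w=\mat0110,\quad \eta=\mat01p0 .
\]
We identify $\Gamma$ with $\{\sigma_a:a\in\Zp^\times\}$. The group $G$ acts on $\PP=\PP(\Qp)=\Zp\sqcup\eta\Zp$ by $x\mapsto(ax+b)/(cx+d)$.

We fix a coefficient ring $A$, a ring of definition $A_0$, a pseudo-uniformizer $\varpi\in A_0$, and a continuous representation $\rho$ of $G_{\Qp}$ on $V=A^2$. We put $\delta=\epsilon^{-1}\det\rho$. Finitely generated $A$-modules carry a canonical complete topology, for which submodules are closed and linear maps are continuous and strict \cite[\S2]{Hu}. The $T$-adic valuation is written $\val$. Constants $c,C$ may change from line to line.

\section{Preliminaries on $(\varphi,\Gamma)$-modules}

\subsection{A compact ring acting on $V$}

Compact subgroups of $1+\varpi\mathrm M_2(A_0)$ are pro-$p$, so $G_{\Qp}$ has an open normal subgroup $H$ with $\rho(H)$ pro-$p$. The maximal pro-$p$ quotient $H(p)$ is topologically finitely generated, by class field theory. Put $\CG=G_{\Qp}/\ker(H\to H(p))$. Let $\Xi$ be the set of continuous $\rho':\CG\to\GL_2(\mathcal O_L)$, for varying finite $L/\Qp$, which are absolutely irreducible over $L$. In any $2$-dimensional representation $\rho'$ of $\CG$, let $(g,h)\in\CG\times\CG$ act by $\rho'(g)\det\rho'(h)$. We define
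\[
S=\text{image of }\ \Zp[[\CG\times\CG]]\longrightarrow\prod_{\rho'\in\Xi}\mathrm M_2(\mathcal O_L).
\]
Since $\CG$ has a finitely generated open pro-$p$ subgroup, the radical $\m$ of $S$ is a finitely generated left ideal whose powers are open and define the topology. The ring $\overline S=S/\m$ is finite and semisimple. The adjugate of $2\times2$ matrices sends $(g,h)$ to $(g^{-1},gh)$, so it defines an anti-involution $s\mapsto s^*$ of $S$. Through $h\mapsto(1,h)$ we regard $\det$, and hence $\delta$, as characters with values in the centre of $S$.

\begin{lem}\label{lem:S}
If an element of $\Zp[[\CG\times\CG]]$ acts by zero (resp.\ by a scalar) in every $\rho'\in\Xi$, then it does so on $V$. In particular, $V$ is a continuous $S$-module.
\end{lem}

\begin{proof}
By Krull's theorem we may assume that $A$ is artinian and local, hence locally compact. Choose a basis in which the reduction of $\rho$ to the residue field is integral. The entries of $\rho$ then form a compact set of power-bounded elements, so they lie in a ring of definition, which is a profinite local ring. Hence $\rho$ is a specialization of the universal framed deformation $\rho^\square$ of a representation $\bar\rho$ over a finite field. As $\bar\rho(H)$ is a $p$-group, $\rho^\square$ factors through $\CG$. By \cite[Theorem 1.1, Corollary 1.3, Proposition 1.12]{BIP}, the framed deformation ring is reduced and $\Zp$-flat, and the absolutely irreducible closed points are dense in its generic fibre. So the assertion holds for $\rho^\square$.
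\end{proof}

Let $v$ be the $\m$-adic order function on $S$. Put $V_0=S\cdot A_0^2$, and choose $N$ with $\m^NV_0\subset\varpi V_0$ and $p^N\in\varpi A_0$. For $x\in V$, let $v(x)$ be the supremum of the integers $t$ such that
\[
x\in\sum_{i\geq0,\ j\in\BZ,\ i+Nj\geq t}\m^i\varpi^jV_0 .
\]
Define $v$ on $A$ in the same way, using $p^i\varpi^jA_0$. These functions define the topologies, and $v(ax)\geq v(a)+v(x)$ for $a$ in $S$ or $A$.

\subsection{Dictionary of Laurent series and operators}

Let $W$ be $S$, $A$ or $V$. For $z=\sum_{n\in\BZ}z_nT^n$ with $z_n\in W$ and for $r\geq0$, put $v_r(z)=\inf_n(v(z_n)+nr)$. Let $\SE(W)$ be the set of $z$ with $v_0(z)>-\infty$ and $z_n\to0$ as $n\to-\infty$. A subset of $\SE(W)$ is \emph{bounded} if these two conditions hold uniformly on it. An element $z\in\SE(W)$ is \emph{overconvergent} if $v_r(z)>-\infty$ for some $r>0$; such elements form $\SE^\dagger(W)$. The ring $\SE(S)=\varprojlim(S/\m^j)((T))$ has its weak topology, the limit of the $T$-adic ones.

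For $W=A$ or $V$, let $\SR^r(W)$ be the Fr\'echet module of those $z$ for which $v(z_n)+ns\to\infty$ as $|n|\to\infty$, for all $s\in(0,r]$. Put $\SR(W)=\varinjlim\SR^r(W)$ and $\SR_A=\SR(A)$. The superscripts $+$ and $-$ denote series supported in $n\geq0$ and $n<0$, and $\pr^\pm$ are the projections. Note that $\SR^-(W)\subset\SE^\dagger(W)$. As usual $\varphi(T)=(1+T)^p-1$, $\sigma_a(T)=(1+T)^a-1$, $\psi(\sum_{i=0}^{p-1}(1+T)^i\varphi(z_i))=z_0$, and $\res_0(z)$ is the residue of $z\,dT/(1+T)$.

Let $\LA(\Zp,A)$ be the module of functions $\sum a_n\binom xn$ with $v(a_n)\geq rn-C$ for some $r>0$ and $C$. Expanding $(1+T)^x$ gives an isomorphism
\begin{equation}\label{eq:LA}
\SR_A/\SR_A^+\xrightarrow{\ \sim\ }\LA(\Zp,A),\qquad \lambda\longmapsto\big(x\mapsto\res_0((1+T)^x\sigma_{-1}(\lambda))\big).
\end{equation}

A continuous right $S$-linear endomorphism $\Phi$ of $\SE(S)^d$ is determined by its matrix, given by $\Phi(T^n)=\sum_{n'}\Phi_{n',n}T^{n'}$ with $\Phi_{n',n}\in\mathrm M_d(S)$. For $q\in p^{\BZ}$, we say that $\Phi$ has \emph{degree $q$ and order $\geq c$} if there is $r_0>0$ with $v(\Phi_{n',n})\geq r_0(qn+c-n')$ for all $n,n'$. Equivalently,
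\begin{equation}\label{eq:order}
v_r(\Phi z)\geq v_{qr}(z)+cr\qquad(0\leq r\leq r_0).
\end{equation}
If only the degree is mentioned, $c$ is arbitrary; if only the order is mentioned, the degree is $1$. An \emph{overconvergent operator} is a finite sum of such maps. Overconvergent operators form a ring. Through their matrices they act $A$-linearly on $\SE(V)^d$, $\SE^\dagger(V)^d$ and $\SR(V)^d$, where \eqref{eq:order} remains true. They preserve bounded subsets of $\SE(V)^d$ and are continuous on $\SR(V)^d$.

\begin{lem}\label{lem:op}
\begin{enumerate}
\item[(i)] An operator of degree $1$ has order $\geq c$ if its reduction modulo $\m$ raises $\val$ by at least $c$.
\item[(ii)] If $\Phi$ has order $\geq1$, then $1+\Phi$ is invertible and $(1+\Phi)^{-1}-1$ has order $\geq1$. In particular, an element of $\SE^\dagger(S)$ which is a unit modulo $\m$ is a unit.
\item[(iii)] The operators $\varphi,\psi,\sigma_a$ have degrees $p,1/p,1$.
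\end{enumerate}
\end{lem}

\begin{proof}
In (i), for $n'<n+c$ we have $v(\Phi_{n',n})\geq\max(1,r_0(n-n')-C)$, and this is at least $r_1(n+c-n')$ for a suitable $r_1>0$. For (ii), sum the geometric series. For (iii), the elements $\varphi(T)/T^p$, $\sigma_a(T)/T$ and their inverses have $v_r\geq0$ for small $r$, which settles $\varphi$ and $\sigma_a$. The operator $T^{pn+i}\mapsto\varphi(T)^nT^i$, for $0\leq i<p$, has degree $1$ and is the identity modulo $\m$, so its inverse has degree $1$. Finally $\psi(\varphi(T)^nT^i)=(-1)^iT^n$.
\end{proof}

\begin{lem}\label{lem:psi}
Let $\Psi$ be an additive endomorphism of $\SE(W)$ with $v_r(\Psi z)\geq v_{r/p}(z)-cr$ for $0\leq r\leq r_0$, where $c\geq0$. If $(z^{(n)})_{n\geq0}$ is a bounded sequence with $\Psi z^{(n+1)}=z^{(n)}$, then
\[
v_r(z^{(0)})\geq\inf_nv_0(z^{(n)})-2cr\qquad(0\leq r\leq r_0).
\]
In particular, every fixed point of $\Psi$ is overconvergent.
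\end{lem}

\begin{proof}
Let $\mu$ be the infimum, and fix $C$. There is $N$ such that $z^{(n)}=x_n+y_n$ for all $n$, with $x_n\in T^{-N}W[[T]]$, $v_0(x_n)\geq\mu$ and $v_0(y_n)\geq C$. Then $z^{(0)}=\Psi^nx_n+\Psi^ny_n$, where $v_r(\Psi^nx_n)\geq\mu-Nr/p^n-2cr$ and $v_0(\Psi^ny_n)\geq C$. For each coefficient of $z^{(0)}$, let $n\to\infty$ and then $C\to\infty$.
\end{proof}

\subsection{Overconvergence}

Let $g\in G_{\Qp}$ act on $S$ by left multiplication by $(g,1)$, and let $D_S=\varprojlim D(S/\m^j)$, where $D$ is Fontaine's functor. This is a free right $\SE(S)$-module of rank one. Indeed, modulo $\m$ this follows by counting the dimensions of the isotypic components over the semisimple ring $\overline S((T))$, and modulo $\m^j$ it follows by Nakayama's lemma and comparison of lengths. For a basis $\bb$, write $\varphi(\bb)=\bb P$ and $\sigma_a(\bb)=\bb Q_a$. The next proof adapts the method of Cherbonnier and Colmez \cite{CC}.

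\begin{prop}\label{prop:oc}
There is a basis $\bb$ for which $P$ and all $Q_a$ are units of $\SE^\dagger(S)$.
\end{prop}

\begin{proof}
It suffices to make $P$ overconvergent, since $Q_a=\psi(P^{-1}Q_a\sigma_a(P))$ is then overconvergent by Lemma \ref{lem:psi}. Start with any basis. Choose $m\geq2$ so that the matrix $Q$ of $\gamma=\sigma_{1+p^m}$ satisfies $\overline Q\equiv1\bmod T^2$.

\emph{The linear problem.} For a finite $\overline S$-bimodule $N$, give $N((T))$ the \'etale $(\varphi,\Gamma)$-module structure obtained by composing the usual one with conjugation by $\overline P$ and $\overline Q_a$. Such bimodules are direct sums of simple ones, of which there are finitely many, so the constants below do not depend on $N$. For $p\nmid i$, the operator $\gamma-1$ on $(1+T)^i\varphi^m(N((T)))$ corresponds to $(1+T)^i\gamma-1$ on $N((T))$, which raises $\val$ by exactly $1$. Hence
\begin{equation}\label{eq:gamma}
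\val(x)\geq\val((\gamma-1)x)-c\qquad\text{if }\psi x=0.
\end{equation}
Suppose that $z=(\gamma-1)x-(\varphi-1)y$ has $\val(z)\geq-pn$, with $n\geq0$. We claim that after adding a pair $((\varphi-1)u,(\gamma-1)u)$ to $(x,y)$, which does not change $z$, we have
\begin{equation}\label{eq:linear}
\val(x)\geq-p(n+c),\qquad\val(y)\geq-(n+c).
\end{equation}
Taking $u=-\sum_{i=1}^j\psi^ix$ replaces $\psi x$ by $\psi^{j+1}x$. Since $\val(\psi x)\geq\val(x)/p-c$, we may therefore assume $\val(\psi x)\geq-c$. Then $(1-\psi)y=(\gamma-1)\psi x-\psi z$ has $\val\geq-n-c$. As $\val(\psi y)>\val(y)$ when $\val(y)$ is very negative, this bounds $y$. It follows that $\val((\gamma-1)(x-\varphi\psi x))\geq-pn-c$, and \eqref{eq:gamma} bounds $x$.

\emph{The induction.} Lift $\overline P,\overline Q$ to $P^{(0)},Q^{(0)}\in T^{-n_0}S[[T]]$, with $n_0\geq0$. For $j\geq1$ put $n_j=(2j-1)\beta$, where $\beta>n_0$ is a large integer. Suppose that in some basis
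\[
P\equiv P':=\sum_{j<k}P^{(j)},\qquad Q\equiv Q':=\sum_{j<k}Q^{(j)}\pmod{\m^k},
\]
with $P^{(j)}\in T^{-pn_j}\m^j[[T]]$ and $Q^{(j)}\in T^{-n_j}\m^j[[T]]$. Then $Z=P'\varphi(Q')-Q'\gamma(P')$ vanishes modulo $\m^k$. Modulo $p^{i+1}$, the series $\varphi(T^{-n})$ has a pole of order at most $p(n+i)$. So modulo $\m^{k+1}$, the order of the pole of $Z$ is at most
\[
p\max_{i,j<k,\ i+j\leq k}(n_i+n_j+k-i-j)\leq p\big((2k-2)\beta+2n_0+1\big)=p(n_k-\beta+2n_0+1).
\]
Write $P\equiv P'+x\overline P$ and $Q\equiv Q'+y\overline Q$ modulo $\m^{k+1}$, with $x,y\in(\m^k/\m^{k+1})((T))$. The relation $P\varphi(Q)=Q\gamma(P)$ becomes
\[
(\gamma-1)x-(\varphi-1)y=Z\,(\overline P\varphi(\overline Q))^{-1}.
\]
Replacing $\bb$ by $\bb(1+u)$, with $u\equiv0\bmod\m^k$, adds $((\varphi-1)u,(\gamma-1)u)$ to $(x,y)$. If $\beta$ is large enough, independently of $k$, then \eqref{eq:linear} provides $P^{(k)}$ and $Q^{(k)}$. The bases converge, and in the limit $P=\sum P^{(j)}$ is overconvergent.
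\end{proof}

In such a basis, the $(\varphi,\Gamma)$-module $D(V)=D_S\widehat\otimes_SV$ is $\SE(V)$ with the operators $P\varphi$ and $Q_a\sigma_a$. Its operator $\psi$ is $z\mapsto\psi(P^{-1}z)$. The same formulas define $D^\dagger(V)=\SE^\dagger(V)$ and $D_\rig(V)=\SR(V)$. The transition matrix $U$ between two overconvergent bases satisfies $U=\psi(P^{-1}UP')$, so it is overconvergent by Lemma \ref{lem:psi}. Thus these modules do not depend on the basis; they are the usual overconvergent modules of \cite{CC,BC,Be1}.

The Galois equivariant map $S\times S\to S(\det)$, $(s,s')\mapsto s^*s'$, induces a $(\varphi,\Gamma)$-equivariant pairing
\[
\langle\ ,\ \rangle:D_S\times D_S\to\SE(S)(\epsilon\delta),\qquad\langle\bb x,\bb y\rangle=x^*\Delta y ,
\]
with $\Delta\in\SE(S)^\times$. Since $\Delta=\delta(p)^{-1}\psi(P^*\Delta P)$, the unit $\Delta$ is overconvergent. In each $\rho'\in\Xi$ the pairing gives the exterior product, so the coefficients of $\Delta$ are scalars there. By Lemma \ref{lem:S} they are scalars on $V$. Hence $x\wedge y=\Delta\det(x,y)$ identifies $\bigwedge^2D_\rig(V)$ with $\SR_A(\epsilon\delta)$.

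\section{$p$-adic local Langlands correspondence in families}

\subsection{Construction of the sheaf}

We recall Colmez's construction \cite[Chapter II]{C2}, \cite[Chapter III]{CD}. A torsion \'etale $(\varphi,\Gamma)$-module $D$ and a character $\delta$ give, functorially, a $G$-equivariant sheaf $U\mapsto D\boxtimes U$ on $\PP$, with $D\boxtimes\Zp=D$. The action of $G$ on $D\boxtimes\PP=D\oplus\eta D$ is continuous, and the centre acts by $\delta$. On $D$, the matrices $\alpha$, $\sigma_a$ and $n(x)$, for $x\in\Zp$, act as $\varphi$, $\sigma_a$ and $(1+T)^x$, and $\Res_{\Zp}\circ\alpha^{-1}$ acts as $\psi$. The character enters the formulas only through multiplication of sections by locally constant functions $\delta(cx+d)$, so it may take values in the centre of $S/\m^j$. In the limit we obtain
\[
X_S=D_S\boxtimes\PP=D_S\oplus\eta D_S .
\]
We write $T=n(1)-1$ on all of $X_S$. Define an $S$-valued pairing by
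\[
\{x,y\}=\res_0\langle\sigma_{-1}x,y\rangle\ \text{ on }D_S,\qquad\{x_0+\eta x_1,y_0+\eta y_1\}=\{x_0,y_0\}+\delta(-p)\{x_1,y_1\}.
\]
For a $2$-dimensional representation, use the same formulas with $\wedge$ in place of $\langle\ ,\ \rangle$, so that $\{x\otimes u,y\otimes u'\}=\det(u,\{x,y\}u')$.

The next theorem is all that we need from the correspondence over $L$. It is due to Colmez (\cite[Chapter II, in particular Th\'eor\`eme II.3.1]{C2}, with \cite{C1} for the description by bounded sequences); see \cite{CD,CDP} for all $p$.

\begin{thm}\label{thm:colmez}
Let $D$ be the $(\varphi,\Gamma)$-module over $\SE(L)$ of some $\rho'\in\Xi$, and let $\delta=\epsilon^{-1}\det\rho'$. Then $\{gx,gy\}=\delta(\det g)\{x,y\}$ on $D\boxtimes\PP$. The space $D^\natural\boxtimes\PP$ of those $z$ for which $(\Res_{\Zp}\alpha^nz)_{n\geq0}$ is bounded is $G$-stable and isotropic.
\end{thm}

The element constructed next plays the role of a generator of the module $\widetilde D^{++}$ of \cite{C1}.

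\begin{prop}\label{prop:e}
There is $e\in X_S$ with bounded $G$-orbit such that $\bb=\Res_{\Zp}e$ is a basis as in Proposition \ref{prop:oc} and $e\equiv\bb\bmod\m$.
\end{prop}

\begin{proof}
Take $\bb$ as in Proposition \ref{prop:oc}. After multiplying it by a power of $T$, we have $\val\overline P>0$ and $p\val\overline P+\val\overline P^{-1}>0$. The module $D_c=\bigcup\alpha^{-n}D_S$ is free on $\bb$ over $\bigcup\varphi^{-n}\SE(S)$, where $\varphi^{-n}(1+T)$ acts as $n(p^{-n})$. Put $\Lambda=\bigcup\varphi^{-n}S[[T]]$.

We construct $e_j\in D_c$ and $U_j\in\Lambda$ lifting $\overline P$, such that $e_1=\bb$ and
\[
\alpha e_j\equiv e_jU_j,\qquad e_{j+1}\equiv e_j\pmod{\m^j}.
\]
Given $e_j$ and $U_j$, write $y=\alpha e_j-e_jU_j\equiv\bb Y\bmod\m^{j+1}$, where $Y$ has coefficients in $\m^j/\m^{j+1}$. Replacing $e_j$ by $e_j-\alpha^{-1}y$ replaces $y$ by $(\alpha^{-1}y)U_j$, and so replaces $Y$ by $\varphi^{-1}(\overline P^{-1}Y)\overline P$. After finitely many such steps $\val Y\geq0$. Call the resulting element $e_{j+1}$, and obtain $U_{j+1}$ by adding a lift of $Y$ to $U_j$.

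Let $e=\lim e_j$. Modulo $\m^j$, all $\alpha^ne$ with $n\geq0$ lie in $e_j\Lambda$. If $e_j$ is supported in $p^{-i}\Zp$, with $i\geq0$, then the restriction of $e_j\Lambda$ to $p^{-i}\Zp$ is the compact set $e_j\varphi^{-i}S[[T]]$. Hence $(\Res_{\Zp}\alpha^ne)_n$ is bounded. Theorem \ref{thm:colmez}, applied to all $\rho'\in\Xi$, now gives $\{ge,g'e\}=0$ in $S$ for all $g,g'\in G$.

We show by induction on $j\geq0$ that $Ge$ is bounded modulo $\m^j$. Write $e=\bb+\sum y_i\mu_i$, a finite sum with $y_i\in X_S$ and $\mu_i\in\m$. For $z\in Ge$ and $n\geq0$,
\[
\{z,T^n\bb\}=-\sum_i\{z,T^ny_i\}\mu_i .
\]
By continuity of the action, $T^ny_i\to0$. So if $Ge$ is bounded modulo $\m^j$, the right side lies in $\m^{j+1}$ for large $n$, uniformly in $z$. This bounds the poles of $\Res_{\Zp}(Ge)$ modulo $\m^{j+1}$. Since $Ge$ is stable under $\eta^{-1}$, it is bounded modulo $\m^{j+1}$.

Finally, $\Res_{\Zp}e$ is overconvergent by Lemma \ref{lem:psi} and is congruent to $\bb$, so we may use it in place of $\bb$.
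\end{proof}

We fix $e$ and $\bb$ from now on. By Lemma \ref{lem:psi}, $\Res_{\Zp}ge$ is overconvergent for every $g\in G$.

\subsection{Overconvergence of the action}

For $m\geq2$ and $a=1+p^m$, conjugating $\sigma_a$ and $w$ by $\mat{p^m}101$ gives
\begin{equation}\label{eq:hw}
h=n(1)\sigma_a,\qquad w'=\sigma_{-1}\bar n(p^m).
\end{equation}
Both preserve $\Zp$. We have $w'^2=1$ and $w'hw'=ah^{-1}$, and every $w'h^j$ has trace zero.

\begin{prop}\label{prop:action}
For every $g\in G$, the operator $\Res_{\Zp}\circ g$ on $D_S$ is overconvergent. It has degree $1$ if the derivative of $g$ is a unit on $\Zp\cap g^{-1}\Zp$. There is $l\geq2$ such that $g-1$ has order $\geq1$ on $D_S$ for all $g\in n(\Zp)K_l$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:op}(i), the order of $\sigma_a-1$ on $D_S$ tends to infinity as $a\to1$. Choose $m$ so that for $a=1+p^m$ this order is at least $2$ and $\delta(a)\equiv1\bmod\m$. Put
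\[
\theta=h-1=T+(1+T)(\sigma_a-1),\qquad\theta'=w'\theta w'=\delta(a)h^{-1}-1 .
\]
Then $\theta=T(1+\nu)$ and $\theta'=-T(1+\nu')$, with $\nu,\nu'$ of order $\geq1$. So for small $r$, both $\theta$ and $\theta'$ are bijective and raise $v_r$ by exactly $r$, and $\theta^n-T^n$ raises $v_r$ by at least $(n+1)r$ for all $n\in\BZ$. Define operators by
\[
\Phi(T^n\bb)=\theta^n\bb,\qquad\Phi'(T^n\bb)=\theta'^{\,n}w'\bb .
\]
Then $\Phi-1$ has order $\geq1$. Also $\Phi'$ has degree $1$, because $w'\bb=\Res_{\Zp}w'e$ is overconvergent. Hence $w'=\Phi'\Phi^{-1}$ has degree $1$. The same follows for $\bar n(p^m)$, and, by conjugating with $\Gamma$ and multiplying, for all of $\bar n(p^m\Zp)$.

Now let $g\in G$ have lower row $(c,d)$ and derivative $g'$. For large $j$, write $\Zp\cap g^{-1}\Zp$ as a union of discs $i+p^j\Zp$. Factoring the matrices $g\mat{p^j}i01$ gives
\begin{equation}\label{eq:local}
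\Res_{\Zp}\circ g=\sum_i\delta(ci+d)\mat{p^jg'(i)}{g(i)}01\circ\bar n\Big(\frac{cp^j}{ci+d}\Big)\circ\psi^j\circ n(-i)\quad\text{on }D_S.
\end{equation}
For large $j$ the lower unipotent factors lie in $\bar n(p^m\Zp)$. The upper triangular factors map $\Zp$ into itself, so they are products of $\varphi$, $\sigma_a$ and $(1+T)^x$. Thus the $i$-th term has degree $|g'(i)|^{-1}$.

The elements $g$ which preserve $\Zp$ and for which $g-1$ has order $\geq1$ form a group. It contains $n(\Zp)$. For $a$ close to $1$, it contains the scalar $a$, the element $\sigma_a$, and the conjugate of $\sigma_a$ by $\bar n(p^m)$. It therefore contains the commutator $\bar n(p^m(1-a^{-1}))$, and hence some $K_l$.
\end{proof}

Consequently $G$ acts on
\[
X=D(V)\oplus\eta D(V),\qquad X^\dagger=D^\dagger(V)\oplus\eta D^\dagger(V),\qquad X_\rig=D_\rig(V)\oplus\eta D_\rig(V).
\]
Any partition $\PP=\bigsqcup_{i=1}^dg_i\Zp$ gives coordinates $z=\sum g_iz_i$, which identify these modules with $\SE(V)^d$, $\SE^\dagger(V)^d$ and $\SR(V)^d$. Changes of coordinates are overconvergent operators. In particular, $v_0$ and boundedness do not depend on the coordinates, and $G$ preserves $v_0$.

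\begin{lem}\label{lem:alt}
On $X_\rig$ we have $\{gx,gy\}=\delta(\det g)\{x,y\}$. If $g$ has trace zero, then $\{gx,x\}=0$.
\end{lem}

\begin{proof}
The first identity holds in $X_S$ by Theorem \ref{thm:colmez}, and extends by linearity and continuity. For the second, consider first $\rho'\in\Xi$. Since $\res_0\circ\sigma_{-1}=-\res_0$, the definition gives $\{y,x\}=-\delta(-1)\{x,y\}$. As $g^2=-\det g$, we obtain
\[
\{gx,y\}=\delta(\det g)\{x,g^{-1}y\}=\delta(-1)\{x,gy\}=-\{gy,x\}.
\]
So this form is alternating. It follows that for $x,y\in X_S$ we have $\{gx,y\}=\{gy,x\}^*$, and that $\{gx,x\}$ is a scalar in every $\rho'$, hence on $V$. These two facts give $\{gz,z\}=0$ for finite sums $z=\sum x_i\otimes u_i$ with $u_i\in V$. We conclude by density of Laurent polynomials.
\end{proof}

\subsection{Locally analytic vectors}\label{ss:la}

Let $X^b$ be the set of $z\in X$ with bounded $G$-orbit. It is a $G$-stable submodule, closed for $v_0$. We define
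\[
\Pi(V)=X/X^b ,
\]
with the $G$-invariant quotient valuation $v$ of $v_0$. For $\rho\in\Xi$, Theorem \ref{thm:colmez} and Lemma \ref{lem:psi} give $X^b=D^\natural\boxtimes\PP$, so this is Colmez's representation.

Let $\fn$ be the augmentation ideal of $\Zp[K_l]$. A vector $y\in\Pi(V)$ is \emph{locally analytic} if there are $s>0$ and $C$ with $v(\fn^ny)\geq sn-C$ for all $n\geq0$. By Lazard's description of the Iwasawa algebra, this says that the Mahler coefficients of the orbit map decay exponentially. It is thus the notion of \cite{Po}, and over $L$ it is the usual one by Amice's theorem. For fixed $s$ these vectors form a Banach module, and $\Pi(V)_\an$ is the inductive limit as $s\to0$.

From now on, coordinates refer to the partition of $\PP$ into $K_l$-orbits $g_i\Zp$, with $g_i\in\GL_2(\Zp)\alpha^l$. Since $g_i^{-1}K_lg_i\subset n(\Zp)K_l$, the operator $g-1$ has order $\geq1$ on $X_S$ for every $g\in K_l$. This applies to $T_i=g_in(1)g_i^{-1}-1\in\fn$, which acts on the $i$-th coordinate as multiplication by $T$. Lemma \ref{lem:psi} gives $c$ and $r_0$ such that
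\begin{equation}\label{eq:bound}
v_r(z)\geq v_0(z)-cr\qquad(0\leq r\leq r_0)
\end{equation}
for every $z$ in $X$ or $X_S$ with bounded orbit. We shrink $r_0$ whenever convenient.

Define an operator $\Theta$ on $X_S$ by
\[
\Theta(g_iT^n\bb)=g_iT^ne=T_i^ng_ie\quad(n\geq0),\qquad\Theta(g_iT^n\bb)=g_iT^n\bb\quad(n<0).
\]
It has degree $1$ and is the identity modulo $\m$. So it is invertible, and $\Theta^{\pm1}$ have order $\geq0$.

\begin{thm}\label{thm:an}
\begin{enumerate}
\item[(i)] We have $X^b=\Theta(\SE^+(V)^d)\oplus\CF$, where $\CF$ is a finitely generated $A$-submodule of $\SR^-(V)^d$. The action of $G$ on $\Pi(V)$ is continuous.
\item[(ii)] The inverse image of $\Pi(V)_\an$ in $X$ is $X^\dagger$.
\item[(iii)] The map $X^\dagger\to\Pi(V)_\an$ extends to a $G$-equivariant topological isomorphism $X_\rig/M\cong\Pi(V)_\an$, where $M=\Theta(\SR^+(V)^d)\oplus\CF$ is the closure of $X^b$.
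\end{enumerate}
\end{thm}

\begin{proof}
Applying \eqref{eq:bound} to the elements $gg_iT^ne$ shows that $\Theta(\SE^+(V)^d)\subset X^b$. This gives the decomposition in (i), with $\CF=X^b\cap\SE^-(V)^d$. Let $z\in\CF$ be non-zero. By \eqref{eq:bound}, its coefficient of $T^{-n}$ has valuation greater than $v_0(z)$ for $n>c$, so one of the others is non-zero. Hence $\CF$ embeds in a finite free module and is finitely generated.

Thus $\Pi(V)=\SE^-(V)^d/\CF$, and the projection $\pi:X\to\Pi(V)$ is induced by $\pr^-\Theta^{-1}$. For $u\in V$, the map $X_S\to\Pi(V)$, $x\mapsto\pi(x\otimes u)$, is therefore continuous. The images of these maps span a dense submodule and $G$ acts by isometries, so the action is continuous.

The formula $\pr^-\Theta^{-1}$ also defines $\pi$ on $X_\rig$. Its kernel is $M$, and $v(\pi z)\geq v_r(z)$ for $r\leq r_0$. It is equivariant by density of $X^\dagger$. Choose finitely many topological generators $\gamma_j$ of $K_l$. The $n$-fold products of the $\gamma_j-1$ topologically generate $\fn^n$ as a left ideal, and they raise $v_r$ by at least $nr$. Therefore $v(\fn^n\pi z)\geq v_r(z)+nr$, and $\pi$ maps $X_\rig$ continuously to $\Pi(V)_\an$.

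Conversely, let $z=\sum g_iz_i\in X$ satisfy $v_0(z)\geq-C$ and $v(\fn^n\pi z)\geq sn-C$ for all $n$. Write $T_i^nz=y+y'$, with $y\in X^b$ and $v_0(y')\geq sn-C$. Then $v_0(y)\geq-C$, so $v_{r_0}(y)\geq-C-cr_0$. The $i$-th coordinate of $T_i^nz$ is $T^nz_i$. Hence the coefficient of $T^{-n-n'}$ in $z_i$ has valuation at least
\[
\min\big(sn,\ r_0(n'-c)\big)-C .
\]
Taking $n'=n$ or $n+1$, we get $v_{s'}(z)\geq-C-c'$, where $s'=\frac12\min(s,r_0)$ and $c'$ does not depend on $z$. This proves (ii) and the continuity of the inverse map in (iii).
\end{proof}

\section{Locally analytic principal series}

Let $\delta_1,\delta_2:\Qp^\times\to A^\times$ be continuous characters. The module $\TS(\delta_1,\delta_2)$ consists of the functions $F:G\to A$ with
\begin{equation}\label{eq:law}
F(bg)=(\delta_2\otimes\delta_1\epsilon^{-1})(b)F(g)\qquad(b\in B)
\end{equation}
such that $x\mapsto F(wn(-x)g)$ lies in $\LA(\Zp,A)$ for every $g\in G$. The group acts by right translation. Such a function is determined by the $d$ functions $F(wn(-x)g_i^{-1})$ on $\Zp$, and these define the topology. In terms of the function $F(x)=F(wn(-x))$ on $\Qp$, the action is
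\begin{equation}\label{eq:model}
\big(\mat abcd F\big)(x)=\delta_2(ad-bc)\,\delta_s(a-cx)\,F\Big(\frac{dx-b}{a-cx}\Big).
\end{equation}

Assume in this section that $\delta_s(p)$ is topologically nilpotent. This holds for a triangulation of positive slope, since $\delta_s(p)=\delta_1(p)^2\delta(p)^{-1}$. The ideal $I_k$ contains $\delta_s(p)-p^k$. As $\delta_s(p)$ is a unit and $p^k\to0$, we have $I_k=A$ for large $k$. Likewise $I_0=A$, and $p$ is invertible in every $A/I_k$. For $k\neq k'$ the ideal $I_k+I_{k'}$ contains $p^k-p^{k'}$, so it equals $A$. For an $A/I_k$-module $N$, we identify $W_k(N)$ with the polynomials of degree $\leq k$ with coefficients in $N$, under the action \eqref{eq:model}. It is generated by the constants, on which $\alpha$ acts by $\delta_1(p)$.

\begin{lem}\label{lem:finite}
Let $N$ be an $A$-module of finite length. Let $\CW$ be a finitely generated $G$-stable $A$-module of continuous functions $G\to N$ satisfying \eqref{eq:law}. Then $\CW\subset\bigoplus_kW_k(N[I_k])$.
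\end{lem}

\begin{proof}
We may assume that $N$ is supported at one maximal ideal, with residue field $E$. If $E$ has characteristic $p$, we must show $\CW=0$, and by d\'evissage we may assume $N=E$. In both characteristics, $\CW$ is then a finite-dimensional continuous representation over a local field. The operator $n(1)$ is conjugate to its $p$-th power, and $n(1)^{p^j}\to1$. So it is unipotent, and so are its conjugates $n(x)$.

In characteristic $p$, some $n(p^j)$ acts trivially, hence all $n(x)$ do, and $\CW$ consists of constant functions on $\Qp$. Applying $w$ and using $\delta_s(p)\neq1$, we find $\CW=0$.

In characteristic $0$, Mahler expansions show that $\CW$ consists of polynomials. Since $\alpha$ acts on $yx^i$ by $\delta_1(p)p^{-i}$, the module $\CW$ is spanned by monomials. Let $yx^i\in\CW$ be non-zero. Finite differences give $y\in\CW$. Applying $w$ shows that $\delta_s(x)y=\sum y_kx^k$ is a polynomial, and homogeneity gives $y_k\in N[I_k]$. At most one $N[I_k]$ is non-zero, so $y$ belongs to it. Finally $w(yx^i)$ is a unit multiple of $yx^{k-i}$ and is a polynomial, so $i\leq k$.
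\end{proof}

\section{Determination of locally analytic vectors}

\subsection{Two exact sequences}

Fix a triangulation \eqref{eq:tri}, and let $f_1\in D_\rig(V)$ be the standard basis of $\SR_A(\delta_1)$. The map $z\mapsto z\wedge f_1$ identifies the quotient with $\SR_A(\delta_2)$. Choose $f_2$ with $f_2\wedge f_1=1$. Put
\[
X_1^+=\bigoplus_ig_i\SR_A^+f_1\ \subset\ X_1=\bigoplus_ig_i\SR_Af_1\ \subset\ Y=\bigoplus_ig_i(\SR_Af_1\oplus\SR_A^+f_2)\ \subset\ X_\rig .
\]
The module $X_1$ is isotropic, and $X_1^+$ is orthogonal to $Y$.

\begin{prop}\label{prop:stable}
The module $X_1$ is $G$-stable, and $X_1\cap D_\rig(V)=\SR_Af_1$.
\end{prop}

\begin{proof}
The module $\SR_Af_1$ is stable under $\varphi$, $\psi$ and $\Gamma$. By \eqref{eq:local}, it suffices to show that it is stable under the element $w'$ of \eqref{eq:hw} for one value of $m$. Choose $m\geq2$ with $v(\delta_1(a)-1)\geq1$, where $a=1+p^m$. Then $\delta_1(a)\sigma_a-1$ raises $v_r$ on $\SR_A$ by at least $2r$, for small $r$. As in the proof of Proposition \ref{prop:action}, the operator $\theta=h-1$ is bijective on $\SR_Af_1$, and $T^nf_1\mapsto\theta^nf_1$ defines a topological automorphism. So the elements $\theta^nf_1$, $n\in\BZ$, span a dense submodule.

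Put $[x,y]=\{w'x,y\}$. By Lemma \ref{lem:alt} and the properties of $h$ and $w'$,
\[
[hx,y]=[x,hy],\qquad[h^jx,x]=0\quad(j\geq0).
\]
For $n,n'\geq-N$ and $x=\theta^{-N}f_1$, it follows that
\[
[\theta^nf_1,\theta^{n'}f_1]=[\theta^{n+n'+2N}x,x]=0 .
\]
Hence $w'(\SR_Af_1)$ is orthogonal to $\SR_Af_1$. The orthogonal of $\SR_Af_1$ in $D_\rig(V)$ is $\{z:z\wedge f_1=0\}=\SR_Af_1$.
\end{proof}

\begin{prop}\label{prop:eigen}
The group $\overline B$ acts on $f_1$ by $\delta_1\otimes\delta_2\epsilon^{-1}$, and on the class of $f_2$ in $X_\rig/X_1$ by $\delta_2\otimes\delta_1\epsilon^{-1}$.
\end{prop}

\begin{proof}
This is clear for diagonal matrices. The conjugates of $\tau=\bar n(p^l)$ by these exhaust $\bar n(\Qp^\times)$, so it suffices to show that $\tau$ fixes the two vectors. By Proposition \ref{prop:stable}, we can write $(\tau^{p^j}-1)f_1=\lambda_jf_1$ with $\lambda_j\in\SR_A$. Since $\tau-1$ has order $\geq1$, the binomial formula gives $v_r(\lambda_j)\to\infty$ for a fixed small $r$. The relations $\tau\alpha^j=\alpha^j\tau^{p^j}$ and $\alpha f_1=\delta_1(p)f_1$ give $\lambda_0=\varphi^j(\lambda_j)$. Thus
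\[
v_{r/p^j}(\lambda_0)\geq v_r(\lambda_j)\longrightarrow\infty ,
\]
and every coefficient of $\lambda_0$ is zero. The same argument applies to $f_2$ in $D_\rig(V)/\SR_Af_1$.
\end{proof}

\begin{cor}\label{cor:seq}
The formulas $J(z)(g)=\{gz,wf_1\}$ and $J_1(z)(g)=\{gz,wf_2\}$ define $G$-equivariant exact sequences, split as sequences of topological $A$-modules,
\[
0\to Y\to X_\rig\xrightarrow{J}\TS(\delta_2,\delta_1)\to0,\qquad0\to X_1^+\to X_1\xrightarrow{J_1}\TS(\delta_1,\delta_2)\to0 .
\]
\end{cor}

\begin{proof}
The transformation laws under $B$ follow from Proposition \ref{prop:eigen} and Lemma \ref{lem:alt}. If $z=\sum g_i(\lambda_i'f_1+\lambda_if_2)$ and $x\in\Zp$, then $J(z)(wn(-x)g_i^{-1})$ equals $\res_0((1+T)^x\sigma_{-1}\lambda_i)$ times a unit of $A$ which is independent of $x$ and $z$. Now apply \eqref{eq:LA}. The case of $J_1$ is the same.
\end{proof}

\subsection{Emerton's exact sequence in families}

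We assume from now on that the triangulation has positive slope. We need two more lemmas.

\begin{lem}\label{lem:slope}
Let $y\in X_\rig$. If $(\alpha-\delta_1(p))y$ is orthogonal to $X^b$, then so is $y$.
\end{lem}

\begin{proof}
For $z\in X^b$ we have $\{y,z\}=\delta(p)^{-1}\{\alpha y,\alpha z\}=\delta(p)^{-1}\delta_1(p)\{y,\alpha z\}$. Iterate this. The sequence $\{y,\alpha^nz\}$ is bounded by \eqref{eq:bound}, and $(\delta(p)^{-1}\delta_1(p))^n\to0$.
\end{proof}

\begin{lem}\label{lem:fredholm}
Let $\Phi$ be an $A$-linear automorphism of $\SR_A^n$. Suppose that for every $s\in(0,r_0]$, the maps $\Phi^{\pm1}$ preserve $\SR^s(A)^n$ and are bounded for $v_s$. Let $\Phi^-$ be the endomorphism $\pr^-\Phi$ of $(\SR_A^-)^n$. Then $\ker\Phi^-$ is finitely generated, and $\Phi^-\beta=1-\lambda$ for some continuous $A$-linear maps $\beta$ and $\lambda$, with $\lambda$ taking values in the span of finitely many monomials.
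\end{lem}

\begin{proof}
This is the classical argument for Toeplitz operators. Let $\mathcal B_s=(\SR_A^-\cap\SR^s(A))^n$, a Banach module for $v_s$. Put
\[
\kappa=1-\Phi^-(\Phi^{-1})^-=\pr^-\,\Phi\,\pr^+\Phi^{-1}.
\]
Since $v_{r_0}(\pr^+z)\geq v_s(z)$, the map $\kappa$ sends each $\mathcal B_s$, $s\leq r_0$, continuously to $\mathcal B_{r_0}$. Fix $s<r_0$. The inclusion $\mathcal B_{r_0}\to\mathcal B_s$ is the limit of the truncation maps in operator norm. So on $\mathcal B_s$ we have $\kappa=\kappa_0+\kappa_1$, where $\kappa_0$ takes values in the span of finitely many monomials and $\kappa_1$ raises $v_s$ by at least $1$. We can take
\[
\beta=(\Phi^{-1})^-\big(1+(1-\kappa_1)^{-1}\kappa\big),\qquad\lambda=\kappa_0(1-\kappa_1)^{-1}\kappa .
\]
The kernel of $1-\kappa$ lies in $(1-\kappa_1)^{-1}\kappa_0(\mathcal B_s)$, so it is finitely generated. Exchanging $\Phi$ and $\Phi^{-1}$, we get the same for $\ker\Phi^-$.
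\end{proof}

\begin{thm}\label{thm:main}
The maps $J_1$ and $J$ induce continuous $G$-equivariant maps
\[
\TS(\delta_1,\delta_2)\xrightarrow{\ \iota\ }\Pi(V)_\an\xrightarrow{\ J\ }\TS(\delta_2,\delta_1).
\]
With $\Sigma=\ker J$, they give the exact sequences \eqref{eq:A1} and \eqref{eq:A2}. The map $J$ has a continuous $A$-linear section, and $\iota$ is a homeomorphism onto $\Sigma$ if all $I_k$ equal $A$. The formation of $\Pi(V)$ and of \eqref{eq:A1} commutes with completed base change along any continuous map of coefficient rings $A\to A'$.
\end{thm}

\begin{proof}
For the sake of the last assertion, we work with any submodule $\CF'\subset\CF$ such that $M'=\Theta(\SR^+(V)^d)\oplus\CF'$ is $G$-stable. By Theorem \ref{thm:an}, the case $\CF'=\CF$ gives $X_\rig/M'=\Pi(V)_\an$.

\emph{Step 1: the maps.} The module $X_\rig/M'$ embeds in $\SE^-(V)^d/\CF'=X/(M'\cap X^\dagger)$, on which $G$ acts by isometries. Since $\delta_1(p)$ is topologically nilpotent,
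\begin{equation}\label{eq:noeigen}
\alpha-\delta_1(p)\ \text{ is injective on }X_\rig/M'.
\end{equation}
Hence $f_1\in M'$. The translates $g_in(x)f_1$, $x\in\Zp$, span a dense submodule of $X_1^+$, so $X_1^+\subset M'$. By Lemma \ref{lem:slope}, $f_1$ is orthogonal to $X^b$. So $J$ vanishes on $X^b$, and $M'\subset M\subset Y$. Corollary \ref{cor:seq} now gives $\iota$, $J$ and a section of $J$, and $J\iota=0$. It remains to compute
\[
H^0=\ker\iota=(M'\cap X_1)/X_1^+,\qquad H^1=\ker J/\mathrm{im}\,\iota=Y/(X_1+M').
\]

\emph{Step 2: finiteness.} The modules $H^0$ and $H^1$ are the kernel and cokernel of
\begin{equation}\label{eq:toeplitz}
\bigoplus_ig_i(\SR_A^-f_1\oplus\SR_A^-f_2)\longrightarrow X_\rig/M'=\SR^-(V)^d/\CF'.
\end{equation}
This map is induced by $\Phi^-$, where $\Phi$ is the change of basis given by $f_1,f_2$, followed by $\Theta^{-1}$. By Lemma \ref{lem:fredholm}, $H^0$ and $H^1$ are finitely generated. The projection $Y\to H^1$ factors through $\lambda$, so it is continuous for the canonical topology of $H^1$. If \eqref{eq:toeplitz} is bijective, the identity $\Phi^-\beta=1-\lambda$ shows that its inverse is continuous.

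\emph{Step 3: the kernel.} Apply Lemma \ref{lem:finite} to the reduction of the functions in $H^0$ modulo an ideal $\fa$ of finite colength. These ideals have intersection zero. So $\prod I_k$ kills $H^0$, and $H^0=\bigoplus H^0[I_k]$. A function in $H^0[I_k]$ takes values in the $\Qp$-vector space $A[I_k]$, and modulo every $\fa$ it agrees with its interpolation polynomial at $0,\dots,k$. Hence $H^0[I_k]\subset W_k(A[I_k])$. Conversely, the constants in $W_k(A[I_k])$ lie in $H^0$ by \eqref{eq:noeigen}, and they generate it. Thus $H^0=\bigoplus W_k(A[I_k])$.

\emph{Step 4: the cokernel.} The pairing $\{\ ,\ \}$ induces a pairing of $X_1/X_1^+=\TS(\delta_1,\delta_2)$ with $Y/X_1$. Under it, the element $\mu_g=\delta(\det g)\,g^{-1}wf_2$ is evaluation at $g$. The $\mu_g$ span a dense submodule of $Y/X_1$. Reducing modulo $I_k$ and pairing with polynomials, we obtain a continuous equivariant map
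\[
q:Y/X_1\longrightarrow\CQ=\bigoplus_k\Hom_A\big(W_k(A/I_k),A/I_k\big)\otimes(\delta\circ\det)\cong\bigoplus_kW_k(A/I_k).
\]
It is surjective, by Lagrange interpolation and because the $I_k$ are pairwise comaximal.

We first check that $q$ kills the image of $M'$. Work over $A/I_k$, and choose $y\in X_1$ with $J_1(y)=1$. Then $(\alpha-\delta_1(p))y$ lies in $X_1^+$, which is orthogonal to $Y\supset X^b$. By Lemma \ref{lem:slope}, $y$ and all its translates are orthogonal to $X^b$. Reduction modulo $I_k$ preserves bounded orbits. So $q$ kills the module $X^b$ over $A$, and hence its closure $M$. Thus $q$ induces a surjection $H^1\to\CQ$.

To prove injectivity, let $N$ be an $A$-module of finite length. For $\xi\in\Hom_A(H^1,N)$, put $F_\xi(g)=\xi(\mu_g)$. By Step 2, these functions are continuous and form a finitely generated $G$-stable module. They satisfy \eqref{eq:law} by Proposition \ref{prop:eigen}. Lemma \ref{lem:finite} gives
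\[
F_\xi\in\bigoplus_kW_k(N[I_k])=\Hom_A(\CQ,N).
\]
So $\xi$ agrees on all $\mu_g$ with a map factoring through $q$, and by density it factors through $q$. As $H^1$ is finitely generated, the maps $\xi$, for varying $N$, separate its elements. Hence $H^1\cong\CQ$. This proves \eqref{eq:A1} and \eqref{eq:A2}.

\emph{Step 5: base change.} By Steps 3 and 4, neither $M'\cap X_1$ nor the image of $M'$ in $Y/X_1$ depends on $\CF'$. Therefore $M'=M$ and $\CF'=\CF$. Now consider $V'=V\otimes_AA'$, for which we can use the same $S$, $e$ and $\Theta$. The module $\Theta(\SR^+(V')^d)\oplus A'\CF$ is the closure of the $A'$-span of $M$, so it is $G$-stable. By what we have just shown, $A'\CF$ is the module $\CF$ of $V'$. Thus
\[
\Pi(V')=\SE^-(V')^d/A'\CF,\qquad\Pi(V')_\an=\SR^-(V')^d/A'\CF ,
\]
and these are the completed base changes of $\Pi(V)$ and $\Pi(V)_\an$. Since $J$ is split and compatible with base change, the same holds for $\Sigma$.
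\end{proof}

\begin{cor}\label{cor:divisor}
Suppose that $\prod_kI_k$ is generated by a non-zero-divisor $t$. Then $\iota$ is injective, and
\[
\Sigma\cong t^{-1}\Big\{F\in\TS(\delta_1,\delta_2)\ :\ F\bmod t\in\bigoplus_kW_k(A/I_k)\Big\}.
\]
\end{cor}

\begin{proof}
Multiplication by $t$ is a closed embedding of $V$, so $tz\in X^b$ implies $z\in X^b$. Thus $\Pi(V)$ has no $t$-torsion. By \eqref{eq:A2}, we have $t\Sigma\subset\TS(\delta_1,\delta_2)\subset\Sigma$. A function $F$ lies in $t\Sigma$ exactly when its reduction lies in the kernel of $\TS(\delta_1,\delta_2)/t\to\Sigma/t$. By Theorem \ref{thm:main} over $A/t=\prod A/I_k$, this kernel is $\bigoplus W_k(A/I_k)$.
\end{proof}

\begin{rem}
Suppose in addition that $p$ is invertible in $A$ and that $I_k=tA$. Write $\delta_s(x)=x^k(1+t\ell(x))$. Then $\ell$ is a homomorphism modulo $t$, and
\[
t^{-1}\big(\delta_s(x)x^{-i}-x^{k-i}\big)=x^{k-i}\ell(x).
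\]
So the fibre of $\Sigma$ at a zero of $t$ consists of the locally analytic functions on $\Qp$ of the form $x^k\sum_{n\geq0}a_nx^{-n}+P(x)\ell(x)$ near $\infty$, with $\deg P\leq k$, modulo polynomials of degree $\leq k$. This is Breuil's model \cite{Br}, with $\ell$ as the branch of the logarithm.
\end{rem}

\subsection{Closed subrepresentations in characteristic $p$}

Let $A=E$ be a local field of characteristic $p$, with $A_0=\mathcal O_E$ and $\varpi$ a uniformizer. Write $D^r=\SR^r(V)$, with $r$ rational. We use the following standard facts. The rings $\SR^r(E)$ and $\SR_E$ are B\'ezout domains, and the units of $\SR_E$ lie in $\SE^\dagger(E)$. The pairing identifies $X_\rig$ with its continuous dual, so a closed subspace equals its double orthogonal. The transition maps of $(\SR_E^-)^n=\varinjlim\mathcal B_s$ are compact, so a closed subspace contained in one $\mathcal B_s$ is finite-dimensional.

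One further fact is special to characteristic $p$. There are no non-trivial $p$-power roots of unity, so $\sigma_{1+p^2}$ has no finite orbit on the punctured open unit disc. A non-zero function has finitely many zeros on each circle. Hence a non-zero ideal of $\SR^r(E)$ which is stable under $\sigma_{1+p^2}$ has no common zero.

\begin{lem}\label{lem:contract}
Put $\overline T=\bar n(p)-1$. For $r\leq r_0$, $z\in D^r$ and $n\geq0$, we have $v_r(\overline T^nz)\geq v_r(z)+pnr-C$.
\end{lem}

\begin{proof}
The element $\bar n(p)$ preserves $p^l\Zp$ and each $p^i\Zp^\times$, $0\leq i<l$, and the restriction maps to these sets have degree $1$. On sections over them, $\overline T^n$ equals respectively
\[
\varphi^l\,(\bar n(p^{l+1})-1)^n\,\psi^l\qquad\text{and}\qquad\varphi^i\,w\,T^{np^{i+1}}w\,\psi^i .
\]
By Proposition \ref{prop:action}, these operators raise $v_r$ by at least $p^lnr-C$ and $p^{2i+1}nr-C$.
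\end{proof}

We shrink $r_0$ so that $\Res_{\Zp}X^b\subset D^{r_0}$, so that $\Delta$ is a unit of $\SR^{r_0}(E)$, and so that $\sigma_{-1}$ and $\sigma_{1+p^2}$ are automorphisms of $D^r$ for all $r\leq r_0$.

\begin{lem}\label{lem:radius}
Let $Z\subset X_\rig$ be a $G$-stable subspace with $\Res_{\Zp}Z\subset D^{r_0}$. Let $D'$ be the smallest direct summand of $D_\rig(V)$ containing $\Res_{\Zp}Z$. Then $D'$ is a $(\varphi,\Gamma)$-submodule, and
\[
\Res_{\Zp}(Z^\perp)\subset D^{r_0}+D'^\perp .
\]
\end{lem}

\begin{proof}
Clearly $D'$ is $\Gamma$-stable. The identity
\[
\Res_{\Zp}z=\sum_{i=0}^{p-1}(1+T)^i\varphi\big(\Res_{\Zp}\alpha^{-1}n(-i)z\big)
\]
shows that $D'\subset\varphi^*D'$. These are direct summands of the same rank, so they are equal.

Let $y=y_0+\eta y_1\in Z^\perp$, and suppose that $y_0,y_1\in D^r+D'^\perp$ for some $r\leq r_0$. Put $r'=\min(r_0,3r/2)$. For $z=z_0+\eta z_1\in Z$ we have $T^nz=T^nz_0+\eta\overline T^nz_1$, so
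\[
\{y_0,T^nz_0\}=-\delta(-p)\{y_1,\overline T^nz_1\}.
\]
Since $\overline T^nz_1\in D'$, Lemma \ref{lem:contract} shows that the right side has valuation at least $pnr-C$. The left side is the coefficient of $T^{-n-1}$ in $(1+T)^{-1}\sigma_{-1}(y_0)\wedge z_0$. Therefore $\sigma_{-1}(y_0)\wedge z_0\in\SR^{r'}(E)$ for all $z_0\in\Res_{\Zp}Z$.

Write these $z_0$ in a basis of the smallest direct summand of $D^{r_0}$ which contains them. The maximal minors generate a non-zero ideal stable under $\sigma_{1+p^2}$, so they have no common zero. By Cramer's rule, the values of $\sigma_{-1}(y_0)\wedge(\cdot)$ on this basis lie in $\SR^{r'}(E)$. This means that $y_0\in D^{r'}+D'^\perp$. The same argument for $\eta^{-1}y$ applies to $y_1$. After finitely many steps we reach $r_0$.
\end{proof}

\begin{thm}\label{thm:charp}
Let $V$ be irreducible over $E$. If $V$ is not trianguline, then $\Pi(V)_\an$ has no non-zero proper closed subrepresentation. Otherwise $V$ has a unique triangulation, it has positive slope, and $\TS(\delta_1,\delta_2)$ is the only non-zero proper closed subrepresentation of $\Pi(V)_\an$. The quotient is $\TS(\delta_2,\delta_1)$.
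\end{thm}

\begin{proof}
Let $D'\subset D_\rig(V)$ be a $(\varphi,\Gamma)$-submodule of rank one which is a direct summand as an $\SR_E$-module. Since the units of $\SR_E$ lie in $\SE^\dagger(E)$, it is a twist of an \'etale module defined over $\SE^\dagger(E)$. Fontaine's equivalence, class field theory and Lemma \ref{lem:psi} then give $D'=\SR_Ef_1\cong\SR_E(\delta_1)$ for a character $\delta_1$; compare \cite{Be2}. From $\varphi f_1=\delta_1(p)f_1$ and \eqref{eq:order} we get
\[
v_{r/p^n}(f_1)\geq v_r(f_1)-C-n\,v(\delta_1(p)).
\]
If $v(\delta_1(p))\leq0$, then $f_1\in D^\dagger(V)$, and $V$ is reducible. So the slope is positive. A second such submodule would map non-trivially to $\SR_E(\delta_2)$. Its image would be a $\Gamma$-stable principal ideal, hence everything. This is impossible, since $v(\delta_2(p))<0$ and $v_0(\varphi(u)/u)=0$ for units $u$. So the triangulation is unique.

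Now let $W\subset\Pi(V)_\an$ be a closed subrepresentation, let $\widetilde W$ be its inverse image in $X_\rig$, and put $Z=\widetilde W^\perp$. Then $\widetilde W=Z^\perp$. Apply Lemma \ref{lem:radius} first to $X^b$, whose restriction to $\Zp$ contains $\bb\otimes V$. Since $Z$ is orthogonal to $X^b$, we get $\Res_{\Zp}Z\subset D^{r_0}$. We can therefore apply the lemma to $Z$. Let $D'$ be the resulting submodule.

If $D'=0$, then $Z=0$ and $W=\Pi(V)_\an$.

If $D'=D_\rig(V)$, then all coordinates of elements of $\widetilde W$ lie in $D^{r_0}$. So $\widetilde W\cap\SR^-(V)^d$ is finite-dimensional. The orbit of an element $z$ of this space lies in the direct sum of this space and $\Theta(\SE^+(V)^d)$, and $v_0$ is constant on it. By \eqref{eq:bound} the orbit is bounded, so $z\in X^b$. Hence $W=0$.

If $D'$ has rank one, it defines the triangulation, and $Z\subset X_1$. Then $\widetilde W\supset X_1$, so $W$ contains $\TS(\delta_1,\delta_2)$, which equals $\ker J$ by Theorem \ref{thm:main}. Since $D'^\perp=D'$, Lemma \ref{lem:radius} shows that the closed subspace $J(W)$ of $\TS(\delta_2,\delta_1)\cong(\SR_E^-)^d$ lies in one $\mathcal B_s$. So it is finite-dimensional. It is then zero by the proof of Lemma \ref{lem:finite}, which in characteristic $p$ uses only $\delta_1(p)\neq\delta_2(p)$. Hence $W=\TS(\delta_1,\delta_2)$.
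\end{proof}

\begin{thebibliography}{99}
\bibitem{AIP} F.~Andreatta, A.~Iovita, V.~Pilloni, \emph{Le halo spectral}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).
\bibitem{Be1} R.~Bellovin, \emph{Galois representations over pseudorigid spaces}, arXiv:2002.06687.
\bibitem{Be2} R.~Bellovin, \emph{Cohomology of $(\varphi,\Gamma)$-modules over pseudorigid spaces}, arXiv:2102.04820.
\bibitem{BC} L.~Berger, P.~Colmez, \emph{Familles de repr\'esentations de de Rham et monodromie $p$-adique}, Ast\'erisque 319 (2008).
\bibitem{BR} L.~Berger, S.~Rozensztajn, \emph{Decompletion of cyclotomic perfectoid fields in positive characteristic}, Ann. H. Lebesgue 5 (2022).
\bibitem{BIP} G.~B\"ockle, A.~Iyengar, V.~Pa\v{s}k\={u}nas, \emph{On local Galois deformation rings}, Forum Math. Pi 11 (2023); arXiv:2110.01638.
\bibitem{Br} C.~Breuil, \emph{Invariant $\mathscr L$ et s\'erie sp\'eciale $p$-adique}, Ann. Sci. \'Ec. Norm. Sup\'er. 37 (2004).
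\bibitem{BD} C.~Breuil, Y.~Ding, \emph{Higher $\mathscr L$-invariants for $\GL_3(\Qp)$ and local-global compatibility}, Camb. J. Math. 8 (2020).
\bibitem{CC} F.~Cherbonnier, P.~Colmez, \emph{Repr\'esentations $p$-adiques surconvergentes}, Invent. Math. 133 (1998).
\bibitem{C1} P.~Colmez, \emph{$(\varphi,\Gamma)$-modules et repr\'esentations du mirabolique de $\GL_2(\Qp)$}, Ast\'erisque 330 (2010).
\bibitem{C2} P.~Colmez, \emph{Repr\'esentations de $\GL_2(\Qp)$ et $(\varphi,\Gamma)$-modules}, Ast\'erisque 330 (2010).
\bibitem{C3} P.~Colmez, \emph{La s\'erie principale unitaire de $\GL_2(\Qp)$: vecteurs localement analytiques}, in Automorphic forms and Galois representations, vol.~1, London Math. Soc. Lecture Note Ser. 414 (2014).
\bibitem{C4} P.~Colmez, \emph{Repr\'esentations localement analytiques de $\GL_2(\Qp)$ et $(\varphi,\Gamma)$-modules}, Represent. Theory 20 (2016).
\bibitem{C5} P.~Colmez, \emph{Correspondance de Langlands locale $p$-adique et changement de poids}, J. Eur. Math. Soc. 21 (2019).
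\bibitem{CD} P.~Colmez, G.~Dospinescu, \emph{Compl\'et\'es universels de repr\'esentations de $\GL_2(\Qp)$}, Algebra Number Theory 8 (2014).
\bibitem{CDP} P.~Colmez, G.~Dospinescu, V.~Pa\v{s}k\={u}nas, \emph{The $p$-adic local Langlands correspondence for $\GL_2(\Qp)$}, Camb. J. Math. 2 (2014).
\bibitem{Do} G.~Dospinescu, \emph{\'Equations diff\'erentielles $p$-adiques et modules de Jacquet analytiques}, in the same volume as \cite{C3}; arXiv:1111.4543.
\bibitem{Em} M.~Emerton, \emph{A local-global compatibility conjecture in the $p$-adic Langlands programme for $\GL_{2/\mathbb Q}$}, Pure Appl. Math. Q. 2 (2006).
\bibitem{GR} I.~Gaisin, J.~Rodrigues Jacinto, \emph{Arithmetic families of $(\varphi,\Gamma)$-modules and locally analytic representations of $\GL_2(\Qp)$}, arXiv:1703.01627.
\bibitem{Gu} D.~Gulotta, \emph{Equidimensional adic eigenvarieties for groups with discrete series}, Algebra Number Theory 13 (2019).
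\bibitem{Ha} M.~Hauck, \emph{Locally analytic representations in mixed characteristic via stacks}, arXiv:2609.28141.
\bibitem{Hu} R.~Huber, \emph{A generalization of formal schemes and rigid analytic varieties}, Math. Z. 217 (1994).
\bibitem{JN} C.~Johansson, J.~Newton, \emph{Extended eigenvarieties for overconvergent cohomology}, Algebra Number Theory 13 (2019).
\bibitem{LXZ} R.~Liu, B.~Xie, Y.~Zhang, \emph{Locally analytic vectors of unitary principal series of $\GL_2(\Qp)$}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012); arXiv:1103.2543.
\bibitem{Po} G.~Porat, \emph{Locally analytic vectors and decompletion in mixed characteristic}, arXiv:2407.19791; \emph{Solid locally analytic representations in mixed characteristic}, arXiv:2510.13673.
\end{thebibliography}

\end{document}
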